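\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newenvironment{proof}{\noindent{\it Proof.}}{\hfill$\blacksquare$\medskip}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Con}{\operatorname{Con}}
\newcommand{\Acc}{\operatorname{Acc}}
\newcommand{\Far}{\operatorname{Far}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\dd}{\mathcal{D}}

\begin{document}

\title{\bf Spectral distance on the circle in a parallel frame}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A covariant Dirac operator on a trivial $U(n)$-bundle over the circle defines, through Connes' formula, a distance $d$ between pure states. Martinetti showed that the connected components of $d$ are tori whose dimension is fixed by the holonomy. He also computed $d$ for $n=2$ and gave a trace formula on a fiber for all $n$. We give short proofs. In a parallel frame the connection survives only as a boundary condition, and the tori are obtained by applying the mean value inequality to matrix entries. The distance is then the maximum of a linear function of two matrices, from which the formula for $n=2$ is read off. The trace formula follows by duality, provided the matrix entries that it leaves undefined are chosen to minimize the trace. If they are set to zero, it fails for $n=3$.
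\end{abstract}

\section{Introduction}

A spectral triple $(\mathcal A,\mathcal H,\dd)$ equips the states of the algebra $\mathcal A$ with the possibly infinite {\it spectral distance} \cite{metric}
\begin{equation}\label{distance}
d(\psi,\psi')\doteq\sup_{a\in\mathcal A}\big\{\abs{\psi(a)-\psi'(a)}\,;\ \norm{[\dd,a]}\leq1\big\}.
\end{equation}
For functions on a compact spin manifold this gives back the geodesic distance. For matrix-valued functions, with $\dd$ twisted by a connection, the pure states form a bundle with fiber $\cc P^{n-1}$, and $d$ was expected to be the horizontal distance $d_H$ on that bundle \cite{gravity}. Martinetti found that holonomy is an obstruction \cite{cc}, and studied bundles over the circle in \cite{circle}. That paper contains three results:

\smallskip
- the states at finite distance from a given one form a torus determined by the holonomy (the main result, Proposition 3.4 there);

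- for $n=2$, the distance is the maximum of an explicit function on a triangle (Proposition 4.5);

- for any $n$, the distance along a fiber is $\pi\Tr\abs{S_k}$ for an explicit matrix $S_k$ (Proposition 5.2).
\smallskip

\noindent To our knowledge the original proofs are the only ones available; the survey \cite{survey} refers to them.

The original proof of the first result computes the elements commuting with $\dd$ and then applies a criterion for infinite distance involving sequences that almost commute with $\dd$. The passage from such sequences to commuting elements requires an estimate. It is automatic in finite dimension \cite[\S2.4]{survey}, but can fail for general spectral triples \cite{kn}. We prove instead one inequality, (\ref{key}) below, which gives finiteness directly and makes the sequences unnecessary. The original proof of the second result writes the derivative of $a$ in polar form, splits and recombines the resulting integrals, applies Jensen's inequality, and builds an optimizing sequence by solving for its phases. We replace these steps by the remark that only two increments of $a$ matter (lemma \ref{two}). The same lemma gives the third result, in a corrected form: as read in \cite{circle}, the formula holds when the holonomy has at most two eigenvalues, but not in general.

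Several ingredients have earlier sources. That a matrix commuting with the holonomy can force $d=+\infty$ is shown in \cite[\S3]{cc}. Our change of frame is the matrix form of a substitution made on the off-diagonal entries in \cite[Lemmas 4.3 and 5.1]{circle}, and piecewise affine test functions occur in that paper too. The restriction to selfadjoint elements comes from \cite{finite}. Trace norm duality for distances of this type appears in \cite{cgnt,dual}, and a minimization over a constant of integration is familiar from optimal transport on the circle \cite{cm}. A finiteness criterion analogous to ours is known for transport on graphs with a connection \cite{graphs}. None of these results is assumed below.

Section 2 sets up the parallel frame. Section 3 determines the connected components, in proposition \ref{components}. Section 4 computes the distance for $n=2$, and shows that the maximum is always reached on one fixed side of the triangle. Section 5 treats the fiber for all $n$.

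\section{Why a parallel frame?}

\subsection{The geometry}

Let $S^1=\rr/2\pi\zz$, and let $A$ be any smooth function on $S^1$ with values in the skew-adjoint $n\times n$ matrices. We consider
$$
\mathcal A=C^\infty(S^1,M_n(\cc)),\qquad \dd=-i\Big(\frac{d}{dt}+A\Big),
$$
acting on $L^2(S^1,\cc^n)$. The commutator $[\dd,a]$ is the multiplication by $-i(\dot a+[A,a])$, so
$$
\norm{[\dd,a]}=\sup_t\norm{\dot a(t)+[A(t),a(t)]},
$$
where matrices carry the operator norm. The same holds if $\cc^n$ is replaced by $M_n(\cc)$ with left multiplication, as in \cite{circle}.

A pure state is given by a point $x\in S^1$ and a unit vector $\xi\in\cc^n$, defined up to a phase:
$$
\xi_x(a)=\langle\xi,a(x)\xi\rangle .
$$
Throughout we compare two pure states $\xi_x$ and $\zeta_y$. The origin is chosen so that $x=0$, and $y$ has coordinate $\tau_0\in[0,2\pi[$.

\subsection{Removing the connection}

The parallel transport is the unitary solution $u$ of $\dot u=-Au$ with $u(0)=1$. The holonomy is $h\doteq u(2\pi)$, and $u(t+2\pi)=u(t)h$ because both sides solve the same initial value problem. Put $b\doteq u^*au$. Then
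$$
\dot b=u^*(\dot a+[A,a])u,
$$
and $a$ is $2\pi$-periodic exactly when $b(t+2\pi)=h^*b(t)h$. So the elements with $\norm{[\dd,a]}\le1$ correspond to the smooth functions $b:\rr\to M_n(\cc)$ such that
\begin{equation}\label{adm}
\norm{\dot b(t)}\leq1,\qquad b(t+2\pi)=h^*b(t)h\qquad\forall t\in\rr.
\end{equation}
We call these functions {\it admissible}. Transport $\zeta$ back to $x$ and introduce the rank one projections
$$
p\doteq\xi\xi^*,\qquad q\doteq\eta\eta^*,\qquad\text{where }\ \eta\doteq u(\tau_0)^*\zeta .
$$
Formula (\ref{distance}) becomes
\begin{equation}\label{frame}
d(\xi_x,\zeta_y)=\sup_{b\text{ admissible}}\abs{\delta(b)},\qquad
\delta(b)\doteq\Tr\big(q\,b(\tau_0)\big)-\Tr\big(p\,b(0)\big).
\end{equation}

We work in an orthonormal basis of eigenvectors of $h$, and write
$$
h=\diag(\lambda_1,\dots,\lambda_n),\qquad \lambda_j=\lambda_1e^{2i\pi\omega_j},\qquad\omega_1=0,\qquad \xi=(V_1,\dots,V_n).
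$$
In \cite{circle} the connection is taken diagonal, $A=i\diag(\theta_j)$. In that case $u(t)=\diag(e^{-i\Theta_j(t)})$ with $\Theta_j(t)=\int_0^t\theta_j$, and one may take $2\pi\omega_j=\Theta_1(2\pi)-\Theta_j(2\pi)$, which is the notation used there. We do not need $A$ to be diagonal.

\section{Connected components}

\subsection{Connected points}

The connected component $\Con(\xi_x)$ is the set of pure states at finite spectral distance from $\xi_x$. We keep the terminology of \cite{circle}.

\begin{definition}
Two directions $i,j\in\{1,\dots,n\}$ are {\rm far} if $\lambda_i=\lambda_j$, and {\rm close} otherwise. The classes of far directions are $\Far_1\ni1,\dots,\Far_{n_c}$. The orthogonal projection of a vector $\xi$ on the eigenspace of $h$ corresponding to $\Far_r$ is written $\xi^{(r)}$.
\end{definition}

\begin{proposition}\label{components}
$\Con(\xi_x)$ is the set $\mathbb U_\xi$ of pure states $\zeta_y$ of the form
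\begin{equation}\label{torus}
\zeta=u(\tau_0)\sum_{r=1}^{n_c}e^{i\varphi_r}\xi^{(r)},\qquad \tau_0\in[0,2\pi[,\quad\varphi_r\in\rr .
\end{equation}
\end{proposition}

\begin{proof}
For an admissible $b$, write
$$
\delta(b)=\Tr\big(q\,(b(\tau_0)-b(0))\big)+\sum_{i,j}(q-p)_{ji}\,b_{ij}(0).
$$
The first term has modulus at most $\tau_0$. If $i,j$ are close, then $b_{ij}(0)$ is bounded independently of $b$, since (\ref{adm}) gives
\begin{equation}\label{key}
\abs{\bar\lambda_i\lambda_j-1}\,\abs{b_{ij}(0)}=\abs{b_{ij}(2\pi)-b_{ij}(0)}\leq2\pi .
\end{equation}
If $i,j$ are far, the matrix unit $e_{ij}$ commutes with $h$. So the constant function $Ne_{ij}$ is admissible for every $N$, and $\delta(Ne_{ij})=N(q-p)_{ji}$.

Therefore $d(\xi_x,\zeta_y)$ is finite if and only if $q_{ij}=p_{ij}$ for all far $i,j$. This says that $\eta^{(r)}\eta^{(r)*}=\xi^{(r)}\xi^{(r)*}$ for each $r$, that is, $\eta^{(r)}$ and $\xi^{(r)}$ differ by a phase.
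\end{proof}

The set $\mathbb U_\xi$ is a torus. Indeed, write $h=e^{2i\pi K}$ with $K$ real, diagonal and constant on each class. Then $u(t)e^{-itK}$ is periodic, and it maps the product of $S^1$ with the fiber of $\mathbb U_\xi$ over $x$ diffeomorphically onto $\mathbb U_\xi$. That fiber is parametrized by the phases of the non-zero $\xi^{(r)}$, modulo a common phase. So the dimension of $\mathbb U_\xi$ is the number of non-zero $\xi^{(r)}$. It equals $n_c$ when none of them vanishes, as is implicit in \cite{circle}.

\subsection{Comparison with accessible points}

The set $\Acc(\xi_x)$ of states at finite horizontal distance from $\xi_x$ is the curve $t\mapsto u(t)\xi$. Its points over $y$ are those with $\eta=h^k\xi$, $k\in\zz$, so $\Acc(\xi_x)\subset\mathbb U_\xi$. In the product coordinates above, this curve is a linear flow on the torus. Suppose no $\xi^{(r)}$ vanishes, and pick one index $j_r$ in each class. By Kronecker's theorem, $\Acc(\xi_x)$ is dense in $\mathbb U_\xi$ exactly when $1,\omega_{j_2},\dots,\omega_{j_{n_c}}$ are linearly independent over $\mathbb Q$.

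\section{The distance for a $\cc P^1$ fiber}

\subsection{Parametrization}

For the moment $n$ is still arbitrary. Following \cite{circle}, we label by $(k,\tau_0,\varphi_j)$, with $k\in\zz$ and $\varphi_1=0$, the state over $y$ given by
\begin{equation}\label{param}
\zeta=u(\tau_0+2k\pi)\diag(e^{i\varphi_j})\,\xi .
\end{equation}
These states form a set $\mathbb T_\xi$ containing $\mathbb U_\xi$. Here $\eta=h^k\diag(e^{i\varphi_j})\xi$, so
$$
q_{ij}=e^{i(\alpha_i-\alpha_j)}p_{ij},\qquad \alpha_j\doteq2k\pi\omega_j+\varphi_j .
$$
Define a selfadjoint matrix $Z$ by
\begin{equation}\label{Z}
Z_{ij}\doteq p_{ij}\,\frac{e^{i(\alpha_i-\alpha_j)}-1}{e^{2i\pi(\omega_i-\omega_j)}-1}\quad\text{for $i,j$ close},\qquad Z_{ij}\doteq0\quad\text{for $i,j$ far}.
\end{equation}
When $\zeta_y\in\mathbb U_\xi$, the matrix $q-p$ vanishes on far pairs, and therefore
\begin{equation}\label{cob}
hZh^*-Z=q-p .
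\end{equation}

\subsection{The computation}

The next lemma holds for every $n$.

\begin{lemma}\label{two}
For $\zeta_y\in\mathbb U_\xi$,
\begin{equation}\label{FG}
d(\xi_x,\zeta_y)=\max_{F,G}\ \Big(\Tr\big((q+Z)F\big)+\Tr(ZG)\Big),
\end{equation}
where $F,G$ run over the selfadjoint matrices such that
$$
\norm F\leq\tau_0,\qquad\norm G\leq2\pi-\tau_0,\qquad(F+G)_{ij}=0\ \text{ for $i,j$ far}.
$$
\end{lemma}

\begin{proof}
Multiplying $b$ by a phase and then taking its selfadjoint part, we may restrict (\ref{frame}) to selfadjoint $b$ and drop the modulus. Put
$$
X=b(0),\qquad F=b(\tau_0)-b(0),\qquad G=b(2\pi)-b(\tau_0).
$$
By (\ref{adm}) the two norm bounds hold, and $F+G=h^*Xh-X$ vanishes on far pairs. By (\ref{cob}),
\begin{equation}\label{value}
\delta(b)=\Tr(qF)+\Tr\big((q-p)X\big)=\Tr(qF)+\Tr\big(Z(F+G)\big).
\end{equation}

Conversely, take $F,G$ as in the statement. Dividing the close entries of $F+G$ by $\bar\lambda_i\lambda_j-1$ gives a selfadjoint $X$ with $h^*Xh-X=F+G$. Let $b$ interpolate linearly between the values $X$, $X+F$, $h^*Xh$ at $t=0,\tau_0,2\pi$, and extend it by $b(t+2\pi)=h^*b(t)h$. This function is $1$-Lipschitz and satisfies (\ref{value}). Its convolutions with a smooth nonnegative approximate identity are admissible and converge to it uniformly. Finally, the maximum exists by compactness.
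\end{proof}

Now let $n=2$. Write $\omega=\omega_2$, $\varphi=\varphi_2$ and
$$
z_\xi\doteq\abs{V_1}^2-\abs{V_2}^2,\qquad R\doteq2\abs{V_1V_2},\qquad m\doteq\min(\tau_0,2\pi-\tau_0),
$$
so that $z_\xi^2+R^2=1$. Let $\mathcal T_\pm$ be the triangle $T\geq0$, $\pm\Delta\geq0$, $T\pm\Delta\leq m$, with the sign of $z_\xi$ (either sign if $z_\xi=0$).

\begin{proposition}\label{n2}
Let $\zeta_y\in\mathbb T_\xi$ have parameters $(k,\tau_0,\varphi)$. If the two directions are far, then $d(\xi_x,\zeta_y)=m$ when $\varphi\in2\pi\zz$ or $R=0$, and $d(\xi_x,\zeta_y)=+\infty$ otherwise. If they are close, then $\Con(\xi_x)=\mathbb T_\xi$ and
$$
d(\xi_x,\zeta_y)=\max_{\mathcal T_\pm}H_\xi(T,\Delta),
$$
where
\begin{align*}
H_\xi(T,\Delta)&\doteq T+z_\xi\Delta+RW_{k+1}\sqrt{(\tau_0-T)^2-\Delta^2}+RW_k\sqrt{(2\pi-\tau_0-T)^2-\Delta^2},\\
W_k&\doteq\frac{\abs{\sin(k\omega\pi+\frac\varphi2)}}{\abs{\sin\omega\pi}} .
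\end{align*}
\end{proposition}

\begin{proof}
Suppose the directions are far. By proposition \ref{components} the distance is finite only for $q=p$, that is, for $\varphi\in2\pi\zz$ or $R=0$. Then $Z=0$ and $G=-F$, so (\ref{FG}) is the maximum of $\Tr(pF)$ over $\norm F\leq m$, which is $m$.

Suppose they are close. Then $\mathbb U_\xi=\mathbb T_\xi$, and the matrices of lemma \ref{two} are
$$
F=\begin{pmatrix}T+\Delta&f\\ \bar f&T-\Delta\end{pmatrix},\qquad
G=\begin{pmatrix}-T-\Delta&g\\ \bar g&-T+\Delta\end{pmatrix},
$$
subject to
$$
\norm F=\abs T+\sqrt{\Delta^2+\abs f^2}\leq\tau_0,\qquad
\norm G=\abs T+\sqrt{\Delta^2+\abs g^2}\leq2\pi-\tau_0 .
$$
The quantity to maximize is
$$
T+z_\xi\Delta+2\operatorname{Re}\big((q+Z)_{21}f\big)+2\operatorname{Re}\big(Z_{21}g\big).
$$
The constraints do not involve the signs of $T$ and $\Delta$, so we may assume $(T,\Delta)\in\mathcal T_\pm$. By (\ref{Z}),
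$$
Z_{21}=p_{21}\frac{e^{i\alpha_2}-1}{e^{2i\pi\omega}-1},\qquad
(q+Z)_{21}=p_{21}\frac{e^{i(\alpha_2+2\pi\omega)}-1}{e^{2i\pi\omega}-1},
$$
and these have moduli $\frac12RW_k$ and $\frac12RW_{k+1}$. Giving $f$ and $g$ the best phases and the largest allowed moduli yields $H_\xi(T,\Delta)$.
\end{proof}

Corollary 4.6 of \cite{circle} uses a resultant computed by machine to locate the maximum on one of two sides of the triangle. The triangle inequality gives more.

\begin{corollary}\label{side}
$H_\xi$ reaches its maximum on the side $T=0$.
\end{corollary}

\begin{proof}
If $(T,\Delta)$ lies in $\mathcal T_\pm$, so does $(0,\Delta')$ with $\Delta'=\Delta+z_\xi T$. Let $\ell$ be $\tau_0$ or $2\pi-\tau_0$. The plane vectors $\big(\Delta,\sqrt{(\ell-T)^2-\Delta^2}\big)$ and $T(z_\xi,R)$ have lengths $\ell-T$ and $T$. Their sum has length at most $\ell$, whence
$$
\sqrt{\ell^2-\Delta'^2}\geq\sqrt{(\ell-T)^2-\Delta^2}+RT .
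$$
It follows that $H_\xi(0,\Delta')-H_\xi(T,\Delta)\geq TR^2(W_k+W_{k+1}-1)$. This is nonnegative because $\abs{\sin(\beta-\gamma)}\leq\abs{\sin\beta}+\abs{\sin\gamma}$.
\end{proof}

\subsection{Discussion}

Assume the directions are close. For an equatorial state, $z_\xi=0$, the function $H_\xi(0,\Delta)$ is largest at $\Delta=0$, and
$$
d(\xi_x,\zeta_y)=W_{k+1}\tau_0+W_k(2\pi-\tau_0).
$$
For two states in the same fiber the triangle is a point, and $d(\xi_x,\zeta_x)=2\pi RW_k$. These are the two explicit formulas of \cite[\S4.3]{circle}.

\section{The distance along a $\cc P^{n-1}$ fiber}

Let $n$ be arbitrary and $\tau_0=0$. Put $R_j\doteq2\abs{V_j}^2$, and let $S_k$ be the real symmetric matrix with entries
\begin{equation}\label{S}
S^k_{ij}\doteq\sqrt{R_iR_j}\;\frac{\sin\big(k\pi(\omega_j-\omega_i)+\frac{\varphi_j-\varphi_i}2\big)}{\sin\pi(\omega_j-\omega_i)}\qquad\text{for $i,j$ close},
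\end{equation}
and $0$ for $i,j$ far. On far pairs, which include the diagonal, the denominator in (\ref{S}) vanishes. The matrices supported on these pairs are exactly those that commute with $h$.

\begin{proposition}\label{fiber}
Let $\zeta_x\in\mathbb T_\xi$ have parameters $(k,0,\varphi_j)$. If $\zeta_x\notin\mathbb U_\xi$ then $d(\xi_x,\zeta_x)=+\infty$. Otherwise
\begin{equation}\label{trace}
d(\xi_x,\zeta_x)=\pi\min\big\{\Tr\abs{S_k+C}\,;\ C=C^*,\ [C,h]=0\big\}.
\end{equation}
When $n_c\leq2$ the minimum is reached at $C=0$, so that $d(\xi_x,\zeta_x)=\pi\Tr\abs{S_k}$.
\end{proposition}

\begin{proof}
The first claim is proposition \ref{components}. For the second, lemma \ref{two} forces $F=0$. So $d(\xi_x,\zeta_x)/2\pi$ is the norm of the linear form $G\mapsto\Tr(ZG)$ on the space of selfadjoint matrices vanishing on far pairs. By the Hahn--Banach theorem, this is the least norm of an extension of the form to all selfadjoint matrices. The extensions are $G\mapsto\Tr((Z+C)G)$ with $C$ as in (\ref{trace}), and their norms are $\Tr\abs{Z+C}$. Factoring the half angles out of (\ref{Z}) gives
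$$
2Z=\Lambda S_k\Lambda^*,\qquad\Lambda=\diag\big(e^{i(\arg V_j+\alpha_j/2-\pi\omega_j)}\big).
$$
The unitary $\Lambda$ commutes with $h$, and (\ref{trace}) follows.

If $n_c\leq2$, let $J$ be the diagonal matrix equal to $1$ on $\Far_1$ and to $-1$ elsewhere. Then $2S_k=(S_k+C)-J(S_k+C)J$, so $\Tr\abs{S_k}\leq\Tr\abs{S_k+C}$.
\end{proof}

Proposition 5.2 of \cite{circle} states that $d(\xi_x,\zeta_x)=\pi\Tr\abs{S_k}$ for all $n$, with $S_k$ given by (\ref{S}) and no prescription on far pairs. Proposition \ref{fiber} proves this statement when the missing entries are chosen to minimize the trace. The proof in \cite{circle}, and the check for $n=2$ that follows it, treat these entries as zero. With that reading the statement is false.

To see this, take $n=3$, three distinct eigenvalues $\lambda_j$, $V_j=1/\sqrt3$, $k=1$ and $\varphi_j=0$. All off-diagonal entries of $S_1$ equal $\frac23$. Its eigenvalues are $\frac43,-\frac23,-\frac23$, so $\pi\Tr\abs{S_1}=8\pi/3$. But $\zeta=h\xi$, so every admissible $b$ satisfies
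$$
\abs{\delta(b)}=\abs{\langle\xi,(b(2\pi)-b(0))\xi\rangle}\leq2\pi,
$$
and $d(\xi_x,\zeta_x)\leq2\pi<8\pi/3$. The lower bound in \cite{circle} tests against the sign of $S_k$, and this matrix need not vanish on far pairs.

\section{Conclusion and outlook}

The connected components of $d$ on the circle follow from the single estimate (\ref{key}). The values of $d$ follow from lemma \ref{two}, which expresses them through the increments of a test function along the two arcs between $x$ and $y$. Neither argument requires the connection to be constant or diagonal.

For $n_c\geq3$, formula (\ref{trace}) is a finite dimensional convex problem that we have not solved in closed form. The question raised in \cite{circle}, whether the distance along a fiber has a riemannian interpretation, should be asked about this minimum.

\end{document}
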